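\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
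\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}

\title{The $\DT$--$\PT_0$ vertex correspondence for toric Calabi--Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $K$-theoretic $\DT$--$\PT_0$ vertex correspondence for surfaces on toric Calabi--Yau 4-folds, conjectured by Bae, Kool and Park, with an explicit sign for every term. For local surfaces and local 3-folds we also show that the signs come from orientations of the moduli spaces.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper proves the $\DT$--$\PT_0$ vertex correspondence, conjectured by Bae, Kool and Park \cite{BKP} in their theory of surface counting on Calabi--Yau 4-folds. We realize the two vertices as the two stability chambers of one quiver, whose framing records the boundary conditions. The conjecture asserts that an identity holds for some choice of infinitely many signs, and the quiver supplies these signs in closed form.

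The statement is elementary. Let $Z\subset\C^4$ be a monomial subscheme of dimension at most $2$, without embedded or isolated points. Let $F\in\mathbb{Z}[t_1,\dots,t_4]$ be the character of its ideal $\cI_Z$ multiplied by $\prod_a(1-t_a)$. A \emph{$\DT$ configuration} is a quotient $V=\cI_Z/\cI_W$ of finite length, with $\cI_W$ monomial. A \emph{$\PT_0$ configuration} is a torus-fixed extension $0\to\cO_Z\to\cF\to V\to0$ in which $V$ has finite length and $\cF$ has no zero-dimensional subsheaf. In both cases we also write $V$ for the character, and put
\begin{equation}\label{eq:v}
\mathsf{v}=\ov{F}V-\mathsf{P}\,V\ov{V},\qquad \mathsf{P}=(1-t_1^{-1})(1-t_2^{-1})(1-t_3^{-1}),
\end{equation}
where the bar inverts all variables.

Let $\kappa=t_1t_2t_3t_4$ and let $\epsilon$ be a formal variable. For a monomial $w$ define
\begin{equation}\label{eq:bracket}
[w]=\begin{cases}
(w^{1/2}-w^{-1/2})|_{\kappa=1}&\text{if $w$ is not a power of $\kappa$},\\
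\epsilon&\text{if $w=\kappa^k$ with $k\geq0$},\\
-\epsilon&\text{if $w=\kappa^k$ with $k<0$},
\end{cases}
\end{equation}
and extend by $[A+B]=[A][B]$. The weight of a configuration is $[y\ov V-\mathsf{v}]$, evaluated at $\epsilon=0$. The last two lines of \eqref{eq:bracket} are our sign rule. Finally, recall Nekrasov's series \cite{Nek}
\begin{equation}\label{eq:M}
\mathsf{M}(y,q)=\Exp\left(\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][t_4]}\,\frac{[y]}{[y^{1/2}q][y^{1/2}q^{-1}]}\right),
\end{equation}
where $\Exp$ is the plethystic exponential, expanded in powers of $q$.

\begin{theorem}\label{thm:vertex}
Suppose that the $\PT_0$ configurations of $Z$ have no moduli, in the sense of Section \ref{sec:fixed}. Then all the weights are regular at $\epsilon=0$, and
\[
\sum_{V\in\DT}[y\ov V-\mathsf{v}]\,q^{\dim V}=\mathsf{M}(y,-q)\sum_{V\in\PT_0}[y\ov V-\mathsf{v}]\,q^{\dim V}.
\]
\end{theorem}

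The hypothesis is the standing assumption under which the $\PT_0$ vertex is defined in \cite{BKP}. For $Z=\varnothing$ the sum on the right is $1$, so the theorem proves \cite[Conjecture 1.8]{BKP}. As an illustration, let $Z$ be the union of two coordinate planes meeting in a point. The left side is then a sum over infinitely many solid partitions, while the right side is
\begin{equation}\label{eq:twoplanes}
\mathsf{M}(y,-q)\left(1-q\,\frac{[y][t_1t_2]}{[t_1t_3][t_2t_3]}\right).
\end{equation}

By \cite[Proposition 1.10]{BKP}, the vertex identity gives the correspondence on a toric Calabi--Yau 4-fold when a sign may be chosen separately at each fixed point. It is expected in \cite[\S1.6]{BKP} that the signs are induced by global orientations. We prove the following.

\begin{theorem}\label{thm:global}
Let $X$ be a toric Calabi--Yau 4-fold whose stack of compactly supported perfect complexes is orientable. This holds if $X$ is the total space of the canonical bundle of a toric 3-fold, or of a sum of two line bundles on a toric surface. Let $L$ be an equivariant line bundle. Let $(\gamma,\beta)$ be a class for which the fixed loci of the Calabi--Yau torus in all the $\PT_0$ moduli spaces are finite and reduced. Then the moduli spaces have orientations for which the equivariant Nekrasov genera of \cite{BKP} satisfy
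\[
\frac{\sum_n\langle\!\langle L\rangle\!\rangle^{\DT}_{X,\gamma,\beta,n}\,q^n}{\sum_n\langle\!\langle L\rangle\!\rangle^{\DT}_{X,0,0,n}\,q^n}=\sum_n\langle\!\langle L\rangle\!\rangle^{\PT_0}_{X,\gamma,\beta,n}\,q^n.
\]
\end{theorem}

Both statements follow from Theorem \ref{thm:main}, which allows framings of any rank and makes no assumption on the fixed loci. When a fixed locus has moduli, its contribution is defined through the quiver. We do not compare that contribution with the Oh--Thomas class \cite{OT}, and for this reason the two theorems above keep the hypothesis of \cite{BKP}.

The quiver equations are obtained by lifting a free resolution of $\cI_Z$ to the free algebra. The main difficulty is that they are not isotropic. The defect is quadratic in certain gauge-invariant functions, and it can be absorbed by imposing these functions as further equations. This is harmless provided none of them is invariant under the Calabi--Yau torus, which we deduce from a bound on the syzygies of monomial ideals. The two chambers are then compared by non-abelian localization.

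For curves, the vertex correspondence was conjectured in \cite{CK,CKM} and studied further in \cite{Liu}. Sign rules were proposed in \cite{NP,Mon,Liu}. The 3-fold correspondence is a theorem of Kuhn, Liu and Thimm \cite{KLT}. For surfaces, to our knowledge, only checks to finite order and cases reducing to 3-folds were available \cite{BKP,KN}. General wall-crossing formulas for Calabi--Yau 4-folds are developed in \cite{Boj,BKLT}; we do not use them.

Several ingredients come from earlier work. For $Z=\varnothing$ our quiver is the one used by Kool and Rennemo \cite{KR} to prove Nekrasov's formula, and our treatment of signs at a fixed point follows theirs. Scalar equations like ours occur in gauge origami, see \cite{AKL}. Framings that encode boundary conditions appear for 3-folds in \cite{GLY}. Kimura and Noshita \cite{KN} proposed that the two 4-fold vertices are Jeffrey--Kirwan residues of one integrand, without deriving the quiver equations. Non-abelian localization is taken from \cite{TW,HL}; Karpov and Moreira \cite{KM} applied it to $K$-theoretic wall-crossing in the quasi-smooth case.

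\section{Preliminaries}
We work over $\C$.

\subsection{Characters}
Let $\bT$ be the product of $(\C^*)^4$ with an auxiliary torus. It acts on $S=\C[x_1,\dots,x_4]$ so that $x_a$ has weight $t_a$. The Calabi--Yau torus is $T=\ker\kappa$. A weight is \emph{neutral} if it is a power of $\kappa$, that is, trivial on $T$. We identify representations with their characters, and we adjoin square roots of all weights.

For a virtual representation $A$ of $\bT$, definition \eqref{eq:bracket} gives
\begin{equation}\label{eq:flip}
[\kappa^{-1}\ov A]=(-1)^{\rk A}[A].
\end{equation}
If $A$ has no neutral weights, then $[A]=(\det A)^{1/2}\Lambda_{-1}(\ov A)$ on $T$, where $\Lambda_{-1}=\sum_i(-1)^i\Lambda^i$.

\subsection{Admissible modules}
Let $M$ be a finitely generated $\bT$-equivariant $S$-module, with minimal free resolution
\begin{equation}\label{eq:res}
0\to S\otimes F_2\to S\otimes F_1\to S\otimes F_0\to M\to0.
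\end{equation}
Put $F=F_0-F_1+F_2$, $f_i=\dim F_i$ and $r=\rk M=f_0-f_1+f_2$. We call such a module \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\Hom(F_2,S\otimes F_0)$ has no weight $\kappa^j$ with $j<0$;
\item[(A2)] $\Ext^2_S(M,M)$ has no neutral weight.
\end{enumerate}

\begin{lemma}\label{lem:adm}
Let $D\subset\{1,2,3,4\}$, and let $M$ be a nonzero monomial ideal of $S'=S/(x_a:a\in D)$ with projective dimension at most $2$ over $S$. Then $M$ is admissible. So is any direct sum of such modules, twisted by independent weights of the auxiliary torus.
\end{lemma}

\begin{proof}
Let $U$ be the set of exponents of the monomials of $M$, and let $\one=(1,\dots,1)$ in the variables of $S'$. If $m-\one\in U$, then the degree $m$ part of the Koszul complex computing $\Tor^{S'}(M,\C)$ is the augmented chain complex of a simplex, so it is exact.

The resolution \eqref{eq:res} is the tensor product of the minimal resolution over $S'$ with the Koszul complex on the $x_a$, $a\in D$. Hence, if $m$ is the degree of a basis vector of $F_2$ with the coordinates in $D$ omitted, then $m-\one\notin U$. A weight $\kappa^{-j}$ in $\Hom(F_2,S\otimes F_0)$ with $j\geq1$ would give $m-j\one\in U$, and so $m-\one\in U$. This proves (A1).

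The module $\Ext^2_S(M,M)$ is a quotient of $\Hom(F_2,S\otimes F_0)$. For (A2) we may therefore assume $F_2\neq0$ and consider only the weights $\kappa^j$ with $j\geq0$. If $a\in D$, then $t_a$ has exponent $-1$ in every weight of $\Hom(F_2,M)$, and we are done. If $D=\varnothing$, the degrees of the basis vectors of all the $F_i$ lie in $U$. In weight $\kappa^j$ the complex $\Hom(F_\bullet,M)$ therefore coincides with $\Hom(F_\bullet,\C[x_1^{\pm1},\dots,x_4^{\pm1}])$. The latter is exact in positive degrees, because $M$ becomes free when the variables are inverted.

In a direct sum with independent twists, no off-diagonal weight is neutral.
\end{proof}

For $Z$ as in the introduction, $\cO_Z$ has positive depth, so $\cI_Z$ is admissible. It has $r=1$, and $\det F=1$ because $Z$ has codimension at least $2$.

\subsection{Fixed loci}\label{sec:fixed}
Define
\[
Q_n^+=\Quot(M,n)^T,\qquad Q_n^-=\Quot\big(\Ext^2_S(M,\kappa S),n\big)^T.
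\]
These schemes are projective, since $T$ fixes only the origin of $\C^4$. On $Q^+_n$ let $V$ be the universal quotient, and on $Q_n^-$ let $V$ be its dual. By local duality, $Q_n^-$ parameterizes the $T$-invariant submodules $V$ of length $n$ in the local cohomology $H^2_{\mathfrak m}(M)$ at the origin. An isolated point of $Q_n^\pm$ is fixed by $\bT$, so at such a point $V$ has a $\bT$-character and \eqref{eq:v} makes sense.

For $M=\cI_Z$ we have $H^2_{\mathfrak m}(\cI_Z)=\varinjlim\Hom(\mathfrak m^k,\cO_Z)/\cO_Z$. Its submodules of finite length are the $\PT_0$ pairs with support $Z$ and cokernel at the origin \cite[\S1.2]{BKP}. We say that the $\PT_0$ configurations \emph{have no moduli} if every $Q_n^-$ is finite and reduced. On the other side this is automatic, as in \cite{BKP}. We include the argument in the form we need.

\begin{lemma}\label{lem:isolated}
For $M=\cI_Z$, the scheme $Q_n^+$ is finite and reduced.
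\end{lemma}

\begin{proof}
Every connected component contains a $\bT$-fixed point $\cI_W\subset\cI_Z$. So it suffices to show that a homomorphism $\phi:\cI_W\to\cI_Z/\cI_W$ of weight $\kappa^{-j}$ vanishes. This is clear for $j\leq0$.

For $j\geq1$, let $U$ be the set of exponents of $\cI_W$, and let $\Delta=\{u\in U:u-j\one\notin U\}$. For $u\in\Delta$ write $\phi(x^u)=c(u)x^{u-j\one}$, with $c(u)=0$ if $u-j\one$ has a negative entry. By linearity $c(u)=c(u')$ whenever $u\leq u'$ in $\Delta$. If $u\in\Delta$ and $u+e_1\notin\Delta$, then $u+e_1-j\one\in U$, and therefore $u+e_1-\one\in\Delta$. Thus every $u\in\Delta$ is comparable to a point of $\Delta$ with a larger value of $u_1-u_2$. Since $\cI_Z/\cI_W$ has finite length, it follows that $c=0$.
\end{proof}

\subsubsection{The vertices of Bae, Kool and Park}
Fix asymptotic plane partitions as in \cite[\S1.3]{BKP}, and let $Z$ be the minimal subscheme with these asymptotics. The fixed points summed there are our configurations. In either theory the associated complex $\cI^\bullet$ has class $\cI_Z-V$. Its vertex term is $-\chi(\cI^\bullet,\cI^\bullet)$ plus terms that depend only on $Z$. The vertex term of a configuration therefore exceeds that of $Z$ by
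\[
\chi(\cI_Z,V)+\chi(V,\cI_Z)-\chi(V,V)=\mathsf v+\kappa^{-1}\ov{\mathsf v}.
\]
The Nekrasov insertion changes by the factor $[y\ov V]$. So the summand in \cite{BKP} is $\pm[y\ov V-\mathsf v]q^{\dim V}$ times the summand of $Z$, which is common to the two theories. Their conjecture is that the correspondence holds for some choice of these signs, and so it follows from Theorem \ref{thm:vertex}.

\subsubsection{The general statement}
Let $Y=y_1+\dots+y_r$ be a sum of new independent weights of the auxiliary torus. In Section \ref{sec:series} we attach to an admissible module two series $\mathsf Z_M^\pm(q)$. Their coefficients are sums of contributions of the connected components of $Q_n^\pm$, given by \eqref{eq:loc}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be an admissible module of rank $r$.
\begin{enumerate}
\item[(i)] At an isolated reduced point of $Q_n^\pm$, the expression $[Y\ov V-\mathsf v]$ is regular at $\epsilon=0$, and its value there is the contribution of the point.
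\item[(ii)] With $y=\det Y/\det F$, we have $\mathsf Z^+_M(q)=\mathsf M\big(y,(-1)^rq\big)\,\mathsf Z^-_M(q)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:vertex} is the case $M=\cI_Z$, by Lemmas \ref{lem:adm} and \ref{lem:isolated}. Direct sums of ideals give correspondences in higher rank, of the kind proposed in \cite{KN}.

\subsection{Periodic complexes}
Let $\mathcal C$ be an equivariant $2$-periodic complex of vector bundles on a smooth quasi-projective variety, exact away from a closed invariant subset $\cN$. Put
\[
\cl(\mathcal C)=H^{\mathrm{even}}(\mathcal C)-H^{\mathrm{odd}}(\mathcal C),
\]
a class in equivariant $K$-theory with supports in $\cN$.

The example we need is the spinor complex of \cite{PV,OT}. Let $s$ and $s'$ be sections of a bundle $E$ and its dual, with $\langle s,s'\rangle=0$. Then $\cS(s,s')=\Lambda^\bullet E^*$, with differential $\iota_s+s'\wedge$, is exact away from the common zeros of $s$ and $s'$. For a list $g$ of homogeneous functions, $\cS(g,0)$ is the Koszul complex.

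\begin{lemma}\label{lem:periodic}
The class $\cl(\mathcal C)$ is compatible with external products and with restriction to smooth closed invariant subvarieties. If $g$ is a homogeneous function, then $\cl(\mathcal C\otimes\cS(g,0))=(1-\wt g)\cl(\mathcal C)$, with supports in $\cN$.
\end{lemma}

\begin{proof}
The first claim is the K\"unneth formula, and the last is the long exact sequence of a cone. For restriction, let $\mathcal P$ be a finite locally free resolution of the structure sheaf of the subvariety. Then $\mathcal C\otimes\mathcal P$ is quasi-isomorphic to the restriction of $\mathcal C$. The finite filtration by the degree in $\mathcal P$ gives a spectral sequence whose second page consists of the Tor sheaves of $H(\mathcal C)$ with that structure sheaf. From the second page on, the terms are supported on the intersection with $\cN$, and their alternating sum does not change.
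\end{proof}

\begin{lemma}\label{lem:simple}
Suppose that the common zero scheme of $s$ and $s'$ is a reduced point $p$ on a smooth variety of dimension $d$. Let $c=\dim\ker ds|_p$. Then $\rk E\geq d$. The Euler characteristic of $\cl\cS(s,s')$ is $0$ if $\rk E>d$, and is $(-1)^c$ if $\rk E=d$. In the second case $ds'$ maps $\ker ds$ isomorphically to $(\coker ds)^*$.
\end{lemma}

\begin{proof}
The map $(ds,ds')$ is injective at $p$. The second order part of $\langle s,s'\rangle=0$ gives
\[
\langle ds(u),ds'(u')\rangle+\langle ds(u'),ds'(u)\rangle=0.
\]
So $ds'$ embeds $\ker ds$ in $(\coker ds)^*$. This proves the inequality and the last claim.

It also shows that, in a suitable local frame, $s_1,\dots,s_{d-c},s'_{d-c+1},\dots,s'_d$ are coordinates at $p$. The complex is the tensor product of the rank one factorizations $(s_i,s_i')$, and exchanging $s_i$ with $s_i'$ shifts the parity. After $c$ exchanges we may assume that $s_1,\dots,s_d$ are coordinates.

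Let $\cS''$ be the product of the factors with $i>d$. Projection to exterior degree zero, followed by restriction to $p$, is a surjective chain map $\Lambda^\bullet\C^d\otimes\cS''\to\cS''|_p$. On its kernel, contraction with $(s_1,\dots,s_d)$ is exact, and the other terms of the differential do not lower the exterior degree. We can therefore remove the lowest component of any cycle by subtracting a boundary, and the kernel is acyclic. Finally, $\cS''|_p$ is an exterior algebra on $\rk E-d$ generators with zero differential.
\end{proof}

\section{Main construction}
Fix an admissible module $M$. We construct the quiver and the two series in Sections \ref{sec:quiver} and \ref{sec:series}. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:points} and \ref{sec:wall}, and Theorem \ref{thm:global} in Section \ref{sec:orient}.

\subsection{The quiver and its equations}\label{sec:quiver}
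Let $V=\C^n$ and $G_n=GL(V)$, and consider the representation
\[
R_n=\bigoplus_{a=1}^4t_a^{-1}\End V\ \oplus\ \Hom(F_0,V)\ \oplus\ \kappa^{-1}\Hom(V,F_2)
\]
of $\bT\times G_n$. We write its points as $(B_1,\dots,B_4,I,J)$. Choose homogeneous bases $e_\alpha,e_\beta,e_\gamma$ of $F_0,F_1,F_2$, so that $I$ and $J$ have components $I_\alpha\in V$ and $J_\gamma\in V^*$.

A \emph{path} is a function $J_\gamma u(B)I_\alpha$, where $u$ is a word in four letters. It is $G_n$-invariant. Its weight is $\kappa$ times the weight of $u(x)e_\alpha\otimes e_\gamma^*\in\Hom(F_2,S\otimes F_0)$. By (A1),
\begin{equation}\label{eq:positive}
\text{a neutral path has weight $\kappa^k$ with $k\geq1$.}
\end{equation}

Write the differentials of \eqref{eq:res} as $e_\beta\mapsto\sum_\alpha D^1_{\beta\alpha}e_\alpha$ and $e_\gamma\mapsto\sum_\beta D^2_{\gamma\beta}e_\beta$. Lift their entries to homogeneous elements of the free algebra $\C\langle X_1,\dots,X_4\rangle$, and set
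\[
\sigma_\beta=\sum_\alpha D^1_{\beta\alpha}(B)I_\alpha,\qquad\tau_\beta=\sum_\gamma J_\gamma D^2_{\gamma\beta}(B).
\]
Each entry of $D^2D^1$ vanishes in $S$. We write it, once and for all, as a homogeneous linear combination of terms $u[X_a,X_b]u'$, with $u,u'$ words and $a<b$. (A bracket with two arguments is a commutator.) This gives
\begin{equation}\label{eq:tausigma}
\sum_\beta\tau_\beta\sigma_\beta=\sum_{a<b}\tr\big([B_a,B_b]N_{ab}\big),
\end{equation}
where $N_{ab}$ is the corresponding combination of the endomorphisms $u'(B)I_\alpha J_\gamma u(B)$. Put $N_{ba}=-N_{ab}$. For each even permutation $(a,b,c,d)$ of $(1,2,3,4)$, set
\[
\mu_{ab}=[B_a,B_b]-N_{cd}.
\]
The equations of the quiver are
\[
s=(\mu_{12},\mu_{23},\mu_{31},\sigma),\qquad s'=(\mu_{34},\mu_{14},\mu_{24},\tau).
\]
They are $\bT\times G_n$-equivariant sections of
\[
E=(t_1^{-1}t_2^{-1}+t_2^{-1}t_3^{-1}+t_3^{-1}t_1^{-1})\End V\ \oplus\ \Hom(F_1,V)
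\]
and of $\kappa^{-1}E^*$, respectively.

\begin{lemma}\label{lem:curvature}
We have $\langle s,s'\rangle=\sum_ih_ih_i'$, where the $h_i$ and $h_i'$ are scalar multiples of non-neutral paths. The list of these paths does not depend on $n$.
\end{lemma}

\begin{proof}
Let $(a,b,c)$ run over the cyclic permutations of $(1,2,3)$, and expand $\sum\tr(\mu_{ab}\mu_{c4})$. The term $\sum\tr([B_a,B_b][B_c,B_4])$ vanishes by the Jacobi identity. The terms linear in $N$ cancel against \eqref{eq:tausigma}. So
\[
\langle s,s'\rangle=\sum\tr(N_{c4}N_{ab}).
\]
This is a linear combination of products of two paths whose weights multiply to $\kappa$. If one factor were neutral then both would be, which contradicts \eqref{eq:positive}.
\end{proof}

By this lemma,
\[
\cS_n=\cS\big((s,h),(s',-h')\big)
\]
is a $T\times G_n$-equivariant periodic complex on $R_n$.

\subsubsection{Vanishing of paths}
Neutral paths could make the $T$-fixed locus noncompact. Condition (A2) rules this out.

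\begin{lemma}\label{lem:paths}
Let $\mathfrak a\subset\C[R_n]$ be the ideal generated by the entries of $s$ and $s'$ and by the non-neutral paths. Then $\mathfrak a$ contains every path.
\end{lemma}

\begin{proof}
We treat paths $J_{\gamma_0}u_0(B)I_{\alpha_0}$ of weight $\kappa^k$ by induction on $k$. By \eqref{eq:positive} there are none with $k\leq0$. The group $\Ext^2_S(M,M)$ is the top cohomology of the endomorphism complex of the resolution \eqref{eq:res}. By (A2), the matrix whose only nonzero entry is $u_0(x)$, in position $(\gamma_0,\alpha_0)$, therefore equals $\phi D^1+D^2\psi$ for homogeneous matrices $\phi,\psi$ over $S$.

Lift $\phi$ and $\psi$ homogeneously to the free algebra. Then
\[
J_{\gamma_0}u_0(B)I_{\alpha_0}-\sum_{\gamma,\beta}J_\gamma\phi_{\gamma\beta}(B)\sigma_\beta-\sum_{\beta,\alpha}\tau_\beta\psi_{\beta\alpha}(B)I_\alpha
\]
is a linear combination of functions $J_\gamma u(B)[B_a,B_b]u'(B)I_\alpha$ of weight $\kappa^k$. Modulo $\mathfrak a$ we may replace $[B_a,B_b]$ by $N_{cd}$. The result is a combination of products of two paths, of total weight $\kappa^k$. In each product, either a factor is non-neutral, or by \eqref{eq:positive} both are neutral with exponents less than $k$. In both cases the product lies in $\mathfrak a$.
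\end{proof}

\subsection{The two series}\label{sec:series}
Let $\cN_n\subset R_n$ be the locus where all paths and all sufficiently long words in the $B_a$ vanish. The ring $\C[R_n]^{G_n}$ is generated by paths and traces of words, so $\cN_n$ lies over a single point of $R_n/\!\!/G_n$. A \emph{cut} is a finite list $g$ of homogeneous non-neutral $G_n$-invariant functions such that $\cS_n\otimes\cS(g,0)$ is exact away from $\cN_n$.

\begin{lemma}
Cuts exist.
\end{lemma}

\begin{proof}
Choose $g$ to generate the ideal generated by all homogeneous non-neutral invariants. At a common zero of $s$, $s'$ and $g$, every path vanishes by Lemma \ref{lem:paths}. The smallest $B$-invariant subspace $V'$ containing the image of $I$ therefore lies in $\ker J$. So each $N_{ab}$ kills $V'$ and has image in $V'$, and the $B_a$ commute on $V'$ and on $V/V'$. Each $B_a$ is nilpotent, because the functions $\tr B_a^k$ with $k\geq1$ are non-neutral. Hence the point lies in $\cN_n$.
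\end{proof}

Let $R_n^+\subset R_n$ be the open set where the image of $I$ generates $V$ under the $B_a$. Let $R_n^-$ be the open set where $\ker J$ contains no nonzero invariant subspace. These are the stable loci for the characters $\det^{\pm1}$. The group acts freely on them, and the quotients $\mathcal M_n^\pm$ are smooth and projective over $R_n/\!\!/G_n$.

Consider the virtual representation
\begin{equation}\label{eq:A}
\begin{split}
\mathsf A&=Y\ov V+E-(R_n-\End V)\\
&=(Y-\kappa^{-1}F_2)\ov V-(\ov F_0-\ov F_1)V+\mathsf Q\,V\ov V,
\end{split}
\end{equation}
where $\mathsf Q=\mathsf P+(t_1t_2t_3)^{-1}-t_4^{-1}$ has rank zero. As a character of $G_n$, its determinant is $(\det V)^{2(f_2-r)}$. So $\mathcal L_n=(\det\mathsf A)^{1/2}$ is an equivariant line bundle, multiplied by a square root of a weight of $T$.

For $\mathcal Y=R_n$, $R_n^+$ or $R_n^-$, define
\begin{equation}\label{eq:index}
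\langle\mathcal Y\rangle=\frac{\chi\big(\mathcal Y,\ \cl(\cS_n\otimes\cS(g,0))\cdot\Lambda_{-1}(\ov YV)\cdot\mathcal L_n\big)^{G_n}}{\prod_i(1-\wt h_i)\prod_j(1-\wt g_j)}.
\end{equation}
The invariant cohomology is finite dimensional, because the class is supported on $\cN_n$. The denominator is nonzero on $T$, because the $h_i$ and $g_j$ are non-neutral. The quotient does not depend on the cut: compare two cuts with their union, using Lemma \ref{lem:periodic}. We set
\[
\mathsf Z_M^\pm(q)=\sum_{n\geq0}(-1)^{n(f_2+1)}\langle R_n^\pm\rangle\,q^n.
\]

\subsection{From the quiver to the fixed points}\label{sec:points}

\begin{prop}\label{prop:zero}
The common zero scheme of $s$ and $s'$ in $(\mathcal M_n^\pm)^T$ is $Q_n^\pm$.
\end{prop}

\begin{proof}
Non-neutral invariant functions vanish on the fixed locus. By Lemma \ref{lem:paths}, all paths vanish on the zero scheme in question.

On $\mathcal M_n^+$ the vectors $u(B)I_\alpha$ span the tautological bundle. So $J=0$ on this scheme, and hence $N_{ab}=0$ and $\tau=0$. The remaining equations say that the $B_a$ commute and that the surjection $S\otimes F_0\to V$ factors through $M$. They define $\Quot(M,n)$.

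On $\mathcal M_n^-$ the covectors $J_\gamma u(B)$ span the dual bundle, so $I=0$. The remaining equations say that the $B_a$ commute and that the surjection $\kappa S\otimes F_2^*\to V^*$ factors through $\Ext_S^2(M,\kappa S)$.
\end{proof}

We now apply torus localization to \eqref{eq:index} on the smooth variety $\mathcal M_n^\pm$, and use Lemma \ref{lem:periodic} to restrict the complex. On the fixed locus $h$, $h'$ and $g$ vanish, so their Koszul factors cancel the denominator. The sections $s$ and $s'$ take values in the $T$-fixed part $E^{\mathrm{fix}}$ and its dual. Let $\cS^{\mathrm{fix}}$ be the resulting spinor complex. By Proposition \ref{prop:zero} its class is supported on $Q_n^\pm$. Since the tangent bundle of $\mathcal M^\pm_n$ has class $R_n-\End V$, we obtain
\begin{equation}\label{eq:loc}
\langle R_n^\pm\rangle=\chi\Big(Q_n^\pm,\ \cl(\cS^{\mathrm{fix}})\cdot\mathcal L_n\cdot\Lambda_{-1}\big(\ov{\mathsf A^{\mathrm{mov}}}\big)\Big),
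\end{equation}
where $\mathsf A^{\mathrm{mov}}$ is the non-neutral part of $\mathsf A$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $p$ be an isolated reduced point. Let $ds$ be the derivative of $s$ at $p$ along the fixed locus, with values in $E^{\mathrm{fix}}$. It is $\bT$-equivariant, so the neutral part of $\mathsf A|_p$ is $\coker ds-\ker ds$. By Lemma \ref{lem:simple} its rank is nonnegative. If the rank is positive, then $p$ contributes zero to \eqref{eq:loc}, and $[\mathsf A]$ vanishes at $\epsilon=0$.

If the rank is zero, the same lemma gives $\ker ds\cong\kappa^{-1}(\coker ds)^*$ as representations of $\bT$. By \eqref{eq:flip}, the bracket of the neutral part is then $(-1)^c$, which is the Euler characteristic of $\cl(\cS^{\mathrm{fix}})$ at $p$. In both cases $p$ contributes $[\mathsf A]$.

Comparing \eqref{eq:A} with \eqref{eq:v}, we find
\[
\mathsf A=Y\ov V-\mathsf v+C-\kappa^{-1}\ov C,\qquad C=\ov F_2V+(t_1t_2t_3)^{-1}V\ov V.
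\]
Since $\rk C=nf_2+n^2$, equation \eqref{eq:flip} gives $(-1)^{n(f_2+1)}[\mathsf A]=[Y\ov V-\mathsf v]$.
\end{proof}

\subsection{From one chamber to the other}\label{sec:wall}
Write $R_m^0$ for the space $R_m$ attached to the zero module, and put
\[
\mathsf U(q)=\sum_{m\geq0}\langle R_m^0\rangle q^m=1+O(q).
\]
This series does not depend on $M$ or $Y$. We will not need to compute it.

Decompose $V=V'\oplus V''$ with $\dim V''=m$, and let $z\in\C^*$ act by scaling $V''$. The fixed subspace of $z$ in $R_n$ is $R_{n-m}\times R_m^0$. Let $\nu$ be the part of $R_n-\End V$ on which $z$ acts nontrivially.

\begin{lemma}\label{lem:nal}
For a $T\times G_n$-equivariant class $\xi$ on $R_n$ supported on $\cN_n$,
\[
\chi(R_n,\xi)^{G_n}=\sum_{m=0}^n\chi\left(R^\pm_{n-m}\times R^0_m,\ \mathrm{CT}^\pm\frac{\xi}{\Lambda_{-1}(\ov\nu)}\right)^{G_{n-m}\times G_m}.
\]
Here $\mathrm{CT}^+$ and $\mathrm{CT}^-$ are the constant terms of the expansions at $z=0$ and $z=\infty$.
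\end{lemma}

This is non-abelian localization \cite{TW,HL}. We recall the proof in order to fix the directions of expansion.

\begin{proof}
Take the sign $+$. Stratify $R_n$ by the codimension $m$ of the subspace generated by the image of $I$. Let $P\subset G_n$ be the stabilizer of $V'$, with nilradical $\mathfrak u=\Hom(V'',V')$. The stratum is $G_n\times_P\Sigma$, where $\Sigma$ is a vector bundle over $R^+_{n-m}\times R^0_m$. Its fiber is the part $R_{-1}$ of $R_n$ of $z$-weight $-1$. Over this base, the normal bundle $\nu_1$ of the stratum has $z$-weight $1$, and $\nu=\nu_1+R_{-1}-\mathfrak u$.

Represent $\xi$ by a finite complex of equivariant bundles. Its local cohomology along the stratum has an exhaustive filtration with graded pieces $\xi\otimes\det\nu_1\otimes\Sym^j\nu_1$, shifted in degree by $\rk\nu_1$. Invariant cohomology on $G_n\times_P\Sigma$ is the $G_{n-m}\times G_m$-invariant part of the $\mathfrak u$-cohomology of cohomology on $\Sigma$. Filtering functions on $\Sigma$ by their order of vanishing along the base, we see that the stratum contributes the invariant Euler characteristic of
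\[
\xi\cdot(-1)^{\rk\nu_1}\det\nu_1\cdot\Sym^\bullet\nu_1\cdot\Sym^\bullet R_{-1}^*\cdot\Lambda_{-1}(\mathfrak u^*)
\]
on $R^+_{n-m}\times R^0_m$. This is the expansion of $\xi/\Lambda_{-1}(\ov\nu)$ at $z=0$. The bundles $\nu_1$ and $R_{-1}^*$ have $z$-weight $1$, so only finitely many terms have an invariant part. Each of them has finite dimensional invariant cohomology, by the condition on supports.

For the sign $-$, stratify by the dimension of the largest invariant subspace $V''$ of $\ker J$. All the $z$-weights above are then reversed.
\end{proof}

\begin{prop}\label{prop:recursion}
With $y=\det Y/\det F$, we have
\[
\langle R_n\rangle=\sum_{m=0}^n(-1)^{m(r-f_2)}\,y^{\pm m/2}\,\langle R^\pm_{n-m}\rangle\langle R_m^0\rangle.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:nal} to the class in \eqref{eq:index}. On $R_{n-m}\times R_m^0$ the $B_a$ are block diagonal, $I$ lands in $V'$, and $J$ kills $V''$. So $s$ and $s'$ restrict to the sums of the corresponding sections of the two factors, while $h$ and $h'$ restrict to those of the first factor. The complex $\cS_n$ thus restricts to $\cS_{n-m}\boxtimes\cS^0_m$, tensored with an exterior algebra with zero differential. The latter is generated by the part of $E^*$ on which $z$ acts nontrivially. By Lemma \ref{lem:periodic} we may replace the restricted cut by the union of cuts for the two factors.

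The factors that depend on $z$ combine to
\[
K(z)=\det(zA_++z^{-1}A_-)^{1/2}\,\Lambda_{-1}\big(z^{-1}\ov A_++z\ov A_-\big),
\]
where $A_\pm$ is the part of $\mathsf A$ of $z$-weight $\pm1$. By \eqref{eq:A}, on $T$ we have
\[
A_+=\mathsf Q\,V''\ov{V'}-(\ov F_0-\ov F_1)V'',\qquad A_-=\mathsf Q\,V'\ov{V''}+(Y-F_2)\ov{V''}.
\]
Since $\rk\mathsf Q=0$ and $f_0-f_1=r-f_2$, we get $\rk A_-=-\rk A_+=m(r-f_2)$. So $K(z)$ is regular at both ends, with
\[
\mathrm{CT}^\pm K=(-1)^{m(r-f_2)}\left(\frac{\det A_-}{\det A_+}\right)^{\pm1/2}.
\]
Both determinants contain the factor $(\det\mathsf Q)^{m(n-m)}(\det V'')^{f_2-r}$. Their ratio is
\[
\left(\frac{\det Y}{\det F_2}\cdot\frac{\det F_1}{\det F_0}\right)^m=y^m.
\]
The constant term is thus a scalar, and the Euler characteristic factors as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Multiply the identity of Proposition \ref{prop:recursion} by $(-1)^{n(f_2+1)}q^n$ and sum over $n$. The left side does not depend on the chamber, so
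\begin{equation}\label{eq:ratio}
\mathsf Z_M^+(q)=\mathsf M'\big(y,(-1)^rq\big)\,\mathsf Z_M^-(q),\qquad\mathsf M'(y,q)=\frac{\mathsf U(-y^{-1/2}q)}{\mathsf U(-y^{1/2}q)}.
\end{equation}

It remains to show that $\mathsf M'=\mathsf M$. As in \cite{KR,CoHA}, we reduce to three dimensions. The logarithm of $\mathsf M'$ has the form $\sum_{m\geq1}c_m[y^m]q^m$, with $c_m$ independent of $y$. So does the logarithm of $\mathsf M$, because
\[
\frac{[y]}{[y^{1/2}q][y^{1/2}q^{-1}]}=-\sum_{m\geq1}[y^m]q^m.
\]
It therefore suffices to compare the two series at $y=t_4$.

Take $M=S/(x_4)$. Then $r=0$ and $y=t_4$, and $\mathsf Z_M^-=1$ because $F_2=0$. The scheme $Q_n^+$ is the reduced finite set of plane partitions of size $n$. The virtual tangent space of the Hilbert scheme of $\C^3$ at such a point is
\[
\mathsf T=V-(t_1t_2t_3)^{-1}\ov V-\mathsf PV\ov V,
\]
see \cite{MNOP}. By \eqref{eq:flip} we have $[-\mathsf v]=(-1)^n[-\mathsf T]$. So part (i) and \eqref{eq:ratio} give $\mathsf M'(t_4,q)=\sum[-\mathsf T](-q)^n$. By Okounkov's theorem \cite[Theorem 3.3.6]{Oko}, this sum over plane partitions equals
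\[
\Exp\left(\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3]\,[(t_1t_2t_3)^{1/2}q]\,[(t_1t_2t_3)^{1/2}q^{-1}]}\right),
\]
which is $\mathsf M(t_4,q)$.
\end{proof}

\subsection{Global orientations}\label{sec:orient}
We now prove Theorem \ref{thm:global}. Here $\bT$ is the dense torus of $X$, and $\kappa$ is the weight of the volume form.

We use the following standard facts from \cite{OT}. The orientations of a perfect complex with a symmetric duality $\mathbb E\cong\mathbb E^\vee[-2]$ form a $\mathbb Z/2$-torsor, compatibly with base change and orthogonal sums. Moreover:
\begin{enumerate}
\item[(O1)] A splitting $\mathbb E=\mathbb P\oplus\mathbb P^\vee[-2]$ into isotropic summands determines an orientation $o_{\mathbb P}$, compatibly with sums. Exchanging a summand $\mathbb P'$ of $\mathbb P$ with its dual multiplies $o_{\mathbb P}$ by $(-1)^{\rk\mathbb P'}$.
\item[(O2)] Suppose that at an isolated reduced $T$-fixed point the virtual tangent complex has an equivariant splitting of this kind, and that the orientation is $o_{\mathbb P}$. Then the point contributes $[-\mathbb P]$, evaluated at $\epsilon=0$, to the localization formula for $\widehat\cO^{\mathrm{vir}}$.
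\end{enumerate}
Other conventions change (O2) by a sign depending only on the virtual dimension. Such a sign can be absorbed into the orientations.

Let $\mathfrak M$ be the stack of compactly supported perfect complexes on $X$, with tangent complex $\mathbb E_\cF=R\!\Hom(\cF,\cF)[1]$. If $\pi:X\to X_0$ is the canonical bundle of a 3-fold, then $\mathbb E_\cF$ is a self-dual extension of $R\!\Hom(\pi_*\cF,\pi_*\cF)[1]$ by its dual, so $\mathfrak M$ is orientable (compare \cite[\S8]{OT}). The total space of $L_1\oplus L_2$ over a surface is of this form, with $X_0$ the total space of $L_1$.

\subsubsection{Choice of orientation}
Let $o$ be an orientation of $\mathfrak M$. We have
\[
o(\cF\oplus\cF')=\eta\cdot o(\cF)\,o(\cF')\,o_{R\!\Hom(\cF,\cF')[1]},
\]
where the sign $\eta$ depends only on the connected components of $\cF$ and $\cF'$. Direct sum makes $\pi_0(\mathfrak M)$ a group. The structure sheaves of points lie in one component, which has infinite order because $\chi(\cO_p)=1$. Keep $o$ fixed on this component, and change it successively along the cosets of the subgroup it generates. In this way we arrange that $\eta=1$ whenever $\cF'=\cO_p$.

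The virtual tangent complex of a $\DT$ or $\PT_0$ pair $\cO_X\to\cF$ has a self-dual filtration with graded pieces $R\Gamma(\cF)$, $\mathbb E_\cF$ and $R\Gamma(\cF)^\vee[-2]$. We orient all the moduli spaces of pairs by $o(\cF)\,o_{R\Gamma(\cF)}$.

\subsubsection{Signs at the fixed points}
Let $\cF$ be $\bT$-equivariant. The duality of $\mathbb E_\cF$ pairs the weight $w$ with $\kappa^{-1}w^{-1}$, and these two weights are never equal. Choose one weight from each such pair, and let $\mathbb P\subset\mathbb E_\cF$ be the sum of the chosen weight spaces. Put
\[
\omega(\cF)=\frac{o(\cF)}{o_{\mathbb P}}\,[-\mathbb P].
\]
By (O1) and \eqref{eq:flip}, any other equivariant splitting gives the same value. The splitting by weights exists in families, so $\omega$ is constant in connected families of equivariant sheaves. In particular it does not change when an extension degenerates to a direct sum.

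Let $p$ be a fixed point of $X$, and use the coordinates of its chart. Then $\chi(\cO_p,\cO_p)=\mathsf P+\kappa^{-1}\ov{\mathsf P}$, so $\omega(\cO_p)=\delta_p[\mathsf P]$ for some sign $\delta_p$. For every weight $w$, our choice of $o$ gives
\begin{equation}\label{eq:addpoint}
\omega(\cF\oplus w\cO_p)=\omega(\cF)\cdot\delta_p[\mathsf P]\cdot[\chi(\cF,w\cO_p)].
\end{equation}
Taking $\cF=0$ shows that $\omega(0)=1$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
The fixed loci are finite and reduced, by hypothesis for $\PT_0$ and by \cite[\S1.3]{BKP} for $\DT$. By (O2), a fixed pair contributes
\[
\Omega(\cF)=\omega(\cF)\,\big[y\,\ov{R\Gamma(\cF\otimes L)}-R\Gamma(\cF)\big].
\]
In either theory $\cF$ is an extension of two sheaves, in one order or the other. One is $\cO_Z$, for a fixed subscheme $Z$ of class $(\gamma,\beta)$ without embedded or isolated points. The other is a sum of configurations $V_p$ at the fixed points of $X$. These configurations can be chosen independently.

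Write $V_p=w_1+\dots+w_k$, and add one box at a time using \eqref{eq:addpoint}. We have $\chi(\cO_Z,V_p)=(1-\ov F)V_p$. Since $\rk\mathsf P=0$, equation \eqref{eq:flip} gives
\[
[\chi(w_i\cO_p,w_j\cO_p)]=[\mathsf P\,(w_j/w_i+w_i/w_j)].
\]
With $y_p=y\,\ov{L|_p}$, it follows that
\[
\Omega(\cF)=\Omega(\cO_Z)\prod_p\delta_p^{\dim V_p}\,[y_p\ov V_p-\mathsf v_p].
\]

In each chart, $Q_k^-$ maps monomorphically to the $T$-fixed locus of a $\PT_0$ moduli space of class $(\gamma,\beta)$. So it is finite and reduced, and Theorem \ref{thm:vertex} applies. Also $\Omega(\cO_Z)$ is regular at $\epsilon=0$, since $Z$ is itself a $\DT$ fixed point. Only finitely many $Z$ have $\chi(\cO_Z)\leq n$, because each of them gives a $\DT$ fixed point with Euler characteristic $n$.

Summing over the $V_p$ and then over $Z$, we find that the $\DT$ series equals the $\PT_0$ series multiplied by $\prod_p\mathsf M(y_p,-\delta_pq)$. For $\gamma=\beta=0$ only $Z=\varnothing$ occurs, so this product is the $\DT$ series of that class.
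\end{proof}

\subsubsection{Example: two planes}
We return to the ideal $\cI_Z=(x_1,x_2)(x_3,x_4)$, for which
\[
F=(t_1+t_2-t_1t_2)(t_3+t_4-t_3t_4).
\]
The framing consists of four vectors $I_{13},I_{14},I_{23},I_{24}$ and one covector $J$. The framing equations are
\begin{gather*}
\sigma_a=B_3I_{a4}-B_4I_{a3}\quad(a=1,2),\qquad\sigma_c=B_1I_{2c}-B_2I_{1c}\quad(c=3,4),\\
(\tau_1,\tau_2,\tau_3,\tau_4)=(-JB_2,\ JB_1,\ JB_4,\ -JB_3).
\end{gather*}
From \eqref{eq:tausigma} we read off $N_{12}=N_{34}=0$ and
\[
N_{13}=I_{24}J,\qquad N_{14}=-I_{23}J,\qquad N_{23}=-I_{14}J,\qquad N_{24}=I_{13}J.
\]
Hence
\[
\langle s,s'\rangle=(JI_{14})(JI_{23})-(JI_{13})(JI_{24}).
\]
So isotropy fails already here, and it is restored by the four scalar equations $JI_{ac}=0$, of weights $t_at_c$.

The module $H^2_{\mathfrak m}(\cI_Z)$ is one-dimensional of weight $1$. The only $\PT_0$ configurations are therefore $V=0$ and $V=1$. For the second,
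\[
\mathsf v=(\kappa^{-1}-1)+\sum_{a=1}^3(t_a^{-1}-\kappa^{-1}t_a)+t_1^{-1}t_4^{-1}+t_2^{-1}t_4^{-1}-t_1^{-1}t_2^{-1}.
\]
Each of the four terms in parentheses has bracket $-1$. The weight is thus $-[y][t_1t_2]/([t_1t_3][t_2t_3])$, which gives \eqref{eq:twoplanes}. After normalization and up to the choice of sign, this is the $\PT_0$ vertex computed in \cite[Example 1.9]{BKP}.

\end{document}
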